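\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Rigidity Conjecture}
\numberwithin{equation}{section}

\newcommand{\sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\x}{\times}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Witt}{W}

\begin{document}

\title[Rigidity of maximal torus actions]{Rigidity and non-rigidity of maximal torus actions on rationally elliptic manifolds}
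\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Rigidity Conjecture of Galaz-Garc\'ia, Kerin and Radeschi predicts that every effective torus action of maximal rank on a closed, rationally elliptic $n$-manifold is linear. It is shown that the conjecture holds if and only if $n\leq 9$, and that its non-equivariant form holds if and only if $n\leq 12$. In every dimension, these actions are classified up to equivariant diffeomorphism and are shown to be equivariantly rationally $h$-cobordant to linear ones. Almost-free actions of maximal rank are classified up to equivariant rational homotopy equivalence.
\end{abstract}

\maketitle

\section{Introduction}

A space is called \emph{rationally elliptic} when it is simply connected and both its rational cohomology and its rational homotopy are finite dimensional. Throughout, manifolds and actions on them are smooth. Galaz-Garc\'ia, Kerin and Radeschi \cite{GKR} proved that a torus acting effectively on a closed, rationally elliptic $n$-manifold has rank at most $\lfloor 2n/3\rfloor$, and at most $\lfloor n/3\rfloor$ if the action is \emph{almost free}, that is, if all isotropy groups are finite. When either bound is attained they determined the rational homotopy type, in the first case equivariantly. They asked whether the first classification holds up to equivariant diffeomorphism, and whether the second can be made equivariant. Both problems are settled here.

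Let $\Pi=\sph^{n_1}\x\dots\x\sph^{n_r}$, with all $n_a\geq3$, and let $T^m$ be the standard maximal torus of $\prod\SO(n_a+1)$. If a subtorus $K\subseteq T^m$ acts freely on $\Pi$, then $\Pi/K$ will be called a \emph{linear quotient}. A torus action on it is \emph{linear} if it is given by a homomorphism to $T^m/K$.

\begin{conjecture}[\cite{GKR}]
For $n\geq3$, every effective action of a torus of rank $\lfloor 2n/3\rfloor$ on a closed, rationally elliptic $n$-manifold is equivariantly diffeomorphic to a linear action on one of the linear quotients
\begin{equation}\label{E:list}
X\x\textstyle\prod\sph^3,\qquad (Y\x\prod\sph^3)/\sph^1,\qquad (\prod\sph^3)/T^2,
\end{equation}
where $X\in\{\sph^3,\sph^4,\sph^5,\sph^7,\sph^5\x\sph^5\}$ and $Y\in\{\sph^3,\sph^5\}$.
\end{conjecture}

\begin{theorem}\label{T:A}
Let $n\geq3$ and $k=\lfloor 2n/3\rfloor$, and consider closed, rationally elliptic $n$-manifolds $M$ with an effective $T^k$ action.
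\begin{enumerate}
\item If $n\leq9$, then $M$ is equivariantly diffeomorphic to a manifold in \eqref{E:list} with a linear action.
\item If $n\leq12$, then $M$ is diffeomorphic to a manifold in \eqref{E:list}.
\item If $n\geq10$, then every $n$-manifold in \eqref{E:list} carries infinitely many effective $T^k$ actions which are not equivariantly homotopy equivalent to one another, or to any linear action, even up to automorphisms of $T^k$.
\item If $n\geq13$, then there are infinitely many homotopy types of such $M$ which contain no linear quotient.
\end{enumerate}
In particular, the Rigidity Conjecture is true precisely in dimensions $n\leq9$.
\end{theorem}

For $n\leq6$ the conjecture follows from earlier classification results; see \cite[Section 7]{GKR}. For $7\leq n\leq9$, an equivariant homeomorphism was obtained in \cite[Thm.\ 7.1]{GKR}, provided that $H_2(M;\Z)$ is torsion free and that a subtorus of rank $2k-n$ acts freely. The positive results in higher dimensions also need further hypotheses. Escher and Searle \cite{ES} assume an invariant metric of non-negative curvature. Theorem C of Dong, Escher and Searle \cite{DES}, in the corrected form recorded in \cite[Thm.\ 2.10]{Ba}, assumes that the action is locally standard, that all faces of the orbit space are contractible, and that the four-dimensional faces are discs. A quaternionic counterpart of the conjecture is treated in \cite{DGG}.

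Theorem \ref{T:A} is deduced from a structure theorem which holds in all dimensions and for a larger class of actions. An effective $T^k$ action on $M^n$ is \emph{slice maximal} if some isotropy group has dimension $n-k$. On a closed, rationally elliptic manifold, every effective action of rank $\lfloor 2n/3\rfloor$ has this property \cite[Lemma 5.1]{GKR}. Below, $Z_Q$ is the moment-angle manifold of a manifold with faces $Q$; see Section \ref{SS:faces}.

\begin{theorem}\label{T:B}
Let $M$ be a closed, rationally elliptic manifold of positive dimension with a slice-maximal action of a torus $T$.
\begin{enumerate}
\item The action is locally standard, and $Q=M/T$ is simply connected with rationally acyclic faces. There is a linear quotient $L=\Pi/K$ such that $T=T^m/K$, the face posets of $Q$ and $L/T$ are isomorphic, and $M$ is equivariantly diffeomorphic to $Z_Q/K$. Conversely, every such pair $(Q,K)$ yields a slice-maximal action on a rationally elliptic manifold. Two of these actions are equivariantly diffeomorphic if and only if their orbit spaces are diffeomorphic by a map preserving isotropy groups.
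\item Let $Z\to M$ be the principal torus bundle whose Euler classes form a basis of $H^2(M;\Z)$, let $\nu$ be the order of the torsion subgroup of $H_*(Z;\Z)$, and set $R=\Z[1/\nu]$. Then there is an equivariant map $M\to L$ inducing an isomorphism in $R$-homology, and there is a simply connected $T$-equivariant cobordism $W$ from $M$ to $L$ with $H_*(W,M;R)=H_*(W,L;R)=0$.
\item The following are equivalent: $\nu=1$; $M$ is diffeomorphic to $L$; $M$ is homotopy equivalent to some linear quotient.
\end{enumerate}
\end{theorem}

Part (2) strengthens the equivariant rational homotopy equivalence of \cite[Thm.\ B]{GKRW}, on which \cite{GKR} relies. The closest predecessor of part (3) is the theorem of Wiemeler \cite[Thm.\ 1.1]{Wi2} that a rationally elliptic torus manifold with vanishing odd integral cohomology is homeomorphic to a linear quotient. The examples in Theorem \ref{T:A} use his idea of modifying an orbit space by homology spheres \cite{Wi1,Wi2}.

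The last theorem answers the question in \cite[Remark 4.6]{GKR}. The relevant notion of equivalence is recalled in Section \ref{SS:RHT}.

\begin{theorem}\label{T:C}
Let a torus $T$ of rank $k=\lfloor n/3\rfloor\geq1$ act effectively and almost freely on a closed, rationally elliptic $n$-manifold $M$. Set $U=H^2_T(M;\Q)$ and let $U_0\subseteq U$ be the $k$-dimensional image of $H^2(BT;\Q)$. Then $H^*_T(M;\Q)=\Sym(U)/I$, where $I$ is generated by a regular sequence of one of the following types:
\begin{enumerate}
\item[(i)] $k$ quadrics, with $U=U_0$ and $n=3k$;
\item[(ii)] $k-1$ quadrics and a cubic, with $U=U_0$ and $n=3k+2$;
\item[(iii)] $k+1$ quadrics, with $\dim U=k+1$ and $n=3k+2$.
\end{enumerate}
The isomorphism class of $(U,U_0,I)$ is a complete invariant of the equivariant rational homotopy type, and every triple of type \textup{(i)}, \textup{(ii)} or \textup{(iii)} comes from such an action. For $n\not\equiv1\bmod3$, all of these types are represented by linear actions if and only if $n\leq6$.
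\end{theorem}

The main point of Theorem \ref{T:C} is the realisation when $n-k$ is divisible by four. Free actions do not suffice there, because the intersection form of $\Sym(U)/I$ need not be that of a manifold (see \cite{PP}). It will be shown that isolated exceptional orbits remove this obstruction.

Finally, Theorem \ref{T:A} confirms an expectation stated in \cite[Section 7]{GKR}.

\begin{corollary}
The manifold $\SU(3)$ admits no effective $T^5$ action.
\end{corollary}

\begin{proof}
Each $8$-manifold in \eqref{E:list} has the form $\Pi/K$, where $\Pi$ has a factor $\sph^3$. Its fourth homotopy group is therefore non-trivial, whereas $\pi_4(\SU(3))=0$.
\end{proof}

Section \ref{S:prelim} fixes notation and states the results which are quoted. The orbit space of a slice-maximal action is determined in Section \ref{S:orbit}, and the proof of Theorem \ref{T:B} is completed in Section \ref{S:cob}. Theorems \ref{T:A} and \ref{T:C} are proved in Sections \ref{S:eff} and \ref{S:af}, respectively.

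\section{Preliminaries}\label{S:prelim}

Homology and cohomology have rational coefficients unless others are indicated.

\subsection{Group actions}

The Borel construction of a $T$-space $X$ is denoted by $X_T$. An effective action of $T=T^k$ is \emph{locally standard} if, up to automorphisms of $T$, each orbit has a neighbourhood equivariantly diffeomorphic to $T^{k-j}\x\C^j\x\R^i$, with the standard action of $T^{k-j}\x T^j$. The orbit space is then a smooth manifold with corners. The following is contained in \cite[Thms.\ 1.1 and 1.2]{Wi3}; part (b) rests on \cite{Da} and the Poincar\'e Conjecture.

\begin{thm}\label{T:Wi}
Two closed, locally standard $T$-manifolds with orbit spaces $Q_1$ and $Q_2$ are equivariantly diffeomorphic in each of the following cases.
\begin{enumerate}
\item[(a)] $H^2(Q_i;\Z)=0$, and some diffeomorphism $Q_1\to Q_2$ preserves isotropy groups.
\item[(b)] $\dim Q_i\leq3$, all faces are contractible, and some isomorphism of face posets preserves isotropy groups.
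\end{enumerate}
\end{thm}

Let $G$ be a torus of rank $c\geq1$ and let $X$ be a finite $G$-CW complex with $H^{\rm odd}(X)=0$. Then $H_G^*(X)$ is free over $H^*(BG)$, and the fixed-point set of every subtorus has vanishing odd cohomology \cite{AP}. If $X_i$ denotes the union of the orbits of dimension at most $i$, then the exactness of the Atiyah--Bredon sequence \cite{Br,AFP} implies that the connecting homomorphism
\begin{equation}\label{E:AB}
H_G^{a-1}(X_{c-1},X_{c-2})\longrightarrow H_G^a(X,X_{c-1})
\end{equation}
is surjective for all $a$.

\subsection{Manifolds with faces}\label{SS:faces}

A \emph{manifold with faces} is a compact, connected manifold with corners $Q$ in which each corner point of codimension $j$ lies in exactly $j$ of the facets $F_1,\dots,F_m$. For a set $\sigma$ of indices, write $F_\sigma=\bigcap_{i\in\sigma}F_i$, with $F_\emptyset=Q$, and let $T^\sigma\subseteq T^m$ be the coordinate subtorus. The \emph{faces} are the components of the $F_\sigma$. By the collar theorem, a face $B$ of codimension $j$ has an open neighbourhood diffeomorphic to $B\x[0,\infty)^j$.

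Choose smooth functions $\rho_i\colon Q\to[0,\infty)$ such that $\rho_i^{-1}(0)=F_i$ and $d\rho_i\neq0$ along $F_i$. The \emph{moment-angle manifold} of $Q$ is
\[
Z_Q=\{(q,z)\in Q\x\C^m : |z_i|^2=\rho_i(q)\text{ for all }i\}.
\]
The differentials of those $\rho_i$ which vanish at a given point are linearly independent there. Hence, after enlarging $Q$ slightly to an open manifold, these equations are regular, and $Z_Q$ is a closed, locally standard $T^m$-manifold with orbit space $Q$. It does not depend on the $\rho_i$, and $Z_{Q\x Q'}=Z_Q\x Z_{Q'}$. As a space, $Z_Q$ is obtained from $Q\x T^m$ by collapsing the $i$-th circle over $F_i$, as in \cite{DJ}.

A subtorus $K\subseteq T^m$ acts freely on $Z_Q$ if and only if $K\cap T^\sigma=\{1\}$ whenever $F_\sigma\neq\emptyset$. In that case $Z_Q/K$ is a locally standard $T^m/K$-manifold whose orbit map has a section. Its regular part is $\operatorname{int}(Q)\x T^m/K$, and the singular strata kill the fundamental group of the torus, so $\pi_1(Z_Q/K)=\pi_1(Q)$.

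For $l\geq1$ and $e\in\{0,1\}$, set
\[
\Delta(l,e)=\{(x,y)\in[0,\infty)^l\x\R^e : x_1+\dots+x_l+|y|^2\leq1\}.
\]
This has $l+1$ facets, contractible faces and moment-angle manifold $\sph^{2l+1+e}$. The intersection of any proper subset of its facets is non-empty and connected. The intersection of all of them is empty if $e=0$ and consists of two points if $e=1$. From now on $P$ denotes a product of such manifolds, so that the $Z_P$ are exactly the products $\Pi$ of the introduction. A manifold with faces has \emph{type $P$} if its face poset is identified with that of $P$.

\subsection{Rational homotopy theory}\label{SS:RHT}

For a rationally elliptic space, positivity of the Euler characteristic is equivalent to the equality of the total ranks of its even and odd homotopy groups. In this case, by a theorem of Halperin \cite[Chap.\ 32]{FHT}, the minimal model has the form
\begin{equation}\label{E:pure}
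\big(\Q[u_1,\dots,u_r]\otimes\wedge(\xi_1,\dots,\xi_r),\ du_i=0,\ d\xi_i=g_i\big),
\end{equation}
where the $u_i$ have even degree and $g_1,\dots,g_r\in\Q[u_1,\dots,u_r]$ is a regular sequence. The cohomology is the complete intersection $\Q[u]/(g)$. If a torus $S$ acts almost freely on a closed, rationally elliptic manifold $M$, then $M_S$ is rationally elliptic \cite[Lemma 2.2]{GKR} and $H^*(M_S)=H^*(M/S)$.

As in \cite[Def.\ 2.3]{GKR}, two $T$-manifolds $M$ and $M'$ are \emph{equivariantly rationally homotopy equivalent} if there are rational homotopy equivalences $M\simeq_\Q M'$ and $M_T\simeq_\Q M'_T$ which commute with the restriction maps $H_T^*\to H^*$.

\section{The orbit space of a slice-maximal action}\label{S:orbit}

In this section $M^n$ and $T=T^k$ are as in Theorem \ref{T:B}, and $d=n-k$. The slice representation shows that no isotropy group has dimension greater than $d$. Since there are finitely many isotropy groups, some subtorus $S\subseteq T$ of rank $k-d$ acts almost freely.

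An isotropy group of dimension $d$ is abelian and acts faithfully on a slice $\R^{2d}$, so it is a maximal torus of $\SO(2d)$. The corresponding orbit, which is called \emph{minimal}, therefore has a neighbourhood $T^{k-d}\x\C^d$. The minimal orbits are the fixed points of $T/S$ on $M/S$. Thus $\chi(M/S)>0$, and $H^*(M/S)$ is an evenly graded complete intersection.

Let $N$ be a component of the fixed-point set of a subtorus $H$. As $S$ acts almost freely, $N/S$ is a component of the fixed-point set of $HS/S$ in $M/S$. Hence $H^{\rm odd}(N/S)=0$ and $\chi(N/S)>0$, so $N$ contains a minimal orbit. Near that orbit, $N$ is the product of $T^{k-d}$ and a coordinate subspace of $\C^d$. Consequently, if the largest subtorus $T_N$ fixing $N$ has rank $j$, then $N$ has codimension $2j$ and the normal representation of $T_N$ is the standard one on $\C^j$.

Let $N^\circ\subseteq N$ be the set of points whose isotropy group has identity component $T_N$. It is the complement of finitely many submanifolds of codimension at least two, and $N$ is orientable. Therefore $N^\circ/T$ is a connected, orientable orbifold of dimension $d-j$.

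The first lemma is a rational version of a result of Masuda and Panov \cite{MP}; arguments of this kind go back to Bredon \cite{Br}.

\begin{lem}\label{L:acyclic}
For every such $N$, the space $N^\circ/T$ is rationally acyclic.
\end{lem}

\begin{proof}
Proceed by induction on $c=\dim N^\circ/T$, the case $c=0$ being trivial. Apply \eqref{E:AB} to $X=N/S$ and the torus $G=T/ST_N$, which has rank $c$. The target is the compactly supported cohomology $H^a_{\rm cpt}(N^\circ/T)$. The source is the degree $a-1$ part of
\[
\textstyle\bigoplus_{N_1}H^*_{\rm cpt}(N_1^\circ/T)\otimes H^*(B\sph^1),
\]
where $N_1\subset N$ runs over the fixed-point components of codimension two in $N$. By induction and Poincar\'e duality, this sum vanishes in degrees below $c-1$. Hence $H^a_{\rm cpt}(N^\circ/T)=0$ for $a<c$, and Poincar\'e duality completes the proof.
\end{proof}

\begin{prop}\label{P:standard}
The action is locally standard, and $Q=M/T$ is a simply connected manifold with faces, all of which are rationally acyclic. Moreover, $M$ is equivariantly diffeomorphic to $Z_Q/K$, for a subtorus $K\subseteq T^m$ acting freely on $Z_Q$.
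\end{prop}

\begin{proof}
Let $x\in M$, and let $H$ be the identity component of $T_x$, of rank $j$. By the discussion above, the slice at $x$ is $\C^j\oplus\R^{d-j}$, where $H$ acts in the standard way on $\C^j$ and trivially on $\R^{d-j}$. As $T_x$ commutes with $H$, it acts diagonally on $\C^j$. Thus $T_x=H\x\Gamma$, where $\Gamma$ is the finite kernel of the action on $\C^j$. Note that $\Gamma$ is the full isotropy group of $(1,\dots,1,0)$ in the slice. For local standardness it is therefore enough to show that $T$ acts freely on the set $M^\circ$ of points with finite isotropy.

The complement of $M^\circ$ is a union of codimension-two submanifolds, each fixed by a circle. Since $M$ is simply connected, $\pi_1(M^\circ)$ is normally generated by their meridians, and these are orbits of the circles. It follows that
\[
\pi_1(M^\circ_T)=\operatorname{coker}\big(\pi_1(T)\to\pi_1(M^\circ)\big)=1 .
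\]
Hence $H^2(M_T^\circ;\Z)$ embeds in $H^2(M_T^\circ)=H^2(M^\circ/T)$, which is zero by Lemma \ref{L:acyclic}. For $x\in M^\circ$, the surjection $H^2(BT;\Z)\to H^2(BT_x;\Z)=\operatorname{Hom}(T_x,\sph^1)$ factors through $H^2(M_T^\circ;\Z)=0$. Thus $T_x$ is trivial, as required.

Now $Q$ is a manifold with corners. Local facets through a common point have different isotropy circles, so $Q$ is a manifold with faces. The interiors of its faces are the spaces $N^\circ/T$, so the faces are rationally acyclic. Furthermore, $Q\simeq M^\circ/T\simeq M_T^\circ$ is simply connected and $H^2(Q;\Z)=0$. In particular, $M^\circ\cong\operatorname{int}(Q)\x T$.

Parametrising the isotropy circles of the facets defines a homomorphism $\lambda\colon T^m\to T$. It is surjective on $\pi_1$, since the meridians normally generate $\pi_1(M^\circ)$. Hence $\lambda$ is onto and its kernel $K$ is connected. By local standardness, $\lambda$ is injective on $T^\sigma$ whenever $F_\sigma\neq\emptyset$, so $K$ acts freely on $Z_Q$. Theorem \ref{T:Wi}(a) now identifies $M$ with $Z_Q/K$.
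\end{proof}

The combinatorics of $Q$ goes back to \cite[Prop.\ 4.5]{Wi2} and \cite{GKRW}. A short algebraic proof is included.

\begin{prop}\label{P:type}
The manifold with faces $Q$ has type $P$, for some $P$.
\end{prop}

\begin{proof}
Let $A=H^*_{T^m}(Z_Q)=H^*_{T/S}(M/S)$. This ring is free over $H^*(B(T/S))$, with quotient the complete intersection $H^*(M/S)$, so it is itself a complete intersection. The Borel construction of $Z_Q$ is homotopy equivalent to $\bigcup_\sigma F_\sigma\x(\C P^\infty)^\sigma\subseteq Q\x(\C P^\infty)^m$. As the faces are rationally acyclic, this gives (see \cite[Thm.\ 1.7]{Yu}) the multigraded description
\[
A=\bigoplus_{\alpha\in\Z_{\geq0}^m}H^0(F_{\supp\alpha})\,x^\alpha ,
\]
in which the coefficients are multiplied after restriction to $F_{\supp(\alpha+\alpha')}$.

Choose a minimal multihomogeneous presentation
\[
A=\Q[x_1,\dots,x_m,y_1,\dots,y_s]/(g_1,\dots,g_u).
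\]
The $g_l$ form a regular sequence and have no linear terms; let $\gamma_l$ be their multidegrees. The description of $A$ shows that $A$ is finite over $\Q[x]$, and that the multidegree $\beta_j$ of $y_j$ is the indicator vector of a set $J_j$ with $|J_j|\geq2$. If $c_\sigma$ is the number of components of $F_\sigma$, then computing the Hilbert series of $A$ in two ways yields
\[
\frac{\prod_l(1-t^{\gamma_l})}{\prod_j(1-t^{\beta_j})}=\sum_\sigma c_\sigma\prod_{i\in\sigma}t_i\prod_{i\notin\sigma}(1-t_i).
\]
Fix $i$, and let $s_i$ be the number of $j$ with $i\in J_j$. Comparing degrees in $t_i$ gives $\sum_l\gamma_l(i)\leq s_i+1$. On the other hand, set equal to zero all the $x$-variables and all $y_j$ with $i\notin J_j$. The resulting quotient of $A$ is finite dimensional, so at least $s_i$ relations remain non-zero, and each of these has $\gamma_l(i)\geq2$. Hence $2s_i\leq s_i+1$, that is, $s_i\leq1$.

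The sets $J_j$ are therefore pairwise disjoint. Moreover, for $i\in J_j$ exactly one relation has $\gamma_l(i)>0$. It contains the monomial $y_j^2$ and has multidegree $2\beta_j$. For $i\notin\bigcup J_j$ one has $\sum_l\gamma_l(i)\leq1$. The remaining relations are thus monomials $\prod_{i\in I_a}x_i$, where the sets $I_a$ have at least two elements and are disjoint from each other and from the $J_j$.

Now read off the squarefree multidegrees of $A$. The set $F_\sigma$ is empty if and only if $\sigma$ contains some $I_a$, and each $F_{J_j}$ has two components. If $F_\sigma\neq\emptyset$, then restriction gives an isomorphism $\bigotimes_{J_j\subseteq\sigma}H^0(F_{J_j})\to H^0(F_\sigma)$. In other words, $\pi_0(F_\sigma)\to\prod_{J_j\subseteq\sigma}\pi_0(F_{J_j})$ is bijective.

If an index $i$ belonged to no $I_a$ and no $J_j$, then $F_i$ would meet every face in a non-empty, connected set, and so would contain every vertex. An edge leaving $F_i$ would then meet $F_i$ in exactly its two endpoints, a contradiction. Hence $Q$ has the face poset of $\prod_a\Delta(|I_a|-1,0)\x\prod_j\Delta(|J_j|-1,1)$.
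\end{proof}

\section{Cobordisms to linear quotients}\label{S:cob}

For a CW complex $X$ with subcomplexes $X_1,\dots,X_m$, let $Z(X;X_1,\dots,X_m)$ be the space obtained from $X\x T^m$ by collapsing the $i$-th circle over $X_i$. Write $X_\sigma=\bigcap_{i\in\sigma}X_i$, with $X_\emptyset=X$.

\begin{lem}\label{L:split}
Let $R$ be a commutative ring. A map $X\to X'$ taking each $X_i$ into $X_i'$ induces an $R$-homology isomorphism $Z(X;X_1,\dots,X_m)\to Z(X';X'_1,\dots,X_m')$ if and only if every $X_\sigma\to X'_\sigma$ is an $R$-homology isomorphism.
\end{lem}

\begin{proof}
The subspace $X\x\{1\}$ is a retract of $Z(X;X_1)$, with quotient $(X/X_1)\wedge\sph^1$. The resulting natural splitting
\[
H_*(Z(X;X_1);R)=H_*(X;R)\oplus H_{*-1}(X,X_1;R)
\]
proves the case $m=1$. In general, $Z(X;X_1,\dots,X_m)$ is obtained by applying this construction to $Z(X;X_1,\dots,X_{m-1})$ and its subspace $Z(X_m;X_1\cap X_m,\dots,X_{m-1}\cap X_m)$. The claim follows by induction.
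\end{proof}

\begin{prop}\label{P:map}
Let $Q$ be simply connected and of type $P$, with rationally acyclic faces. There is a $T^m$-equivariant map $\hat f\colon Z_Q\to Z_P$ which is an $R$-homology isomorphism if and only if all faces of $Q$ are $R$-acyclic. For a prime $p$, all faces are $\F_p$-acyclic if and only if $H_*(Z_Q;\Z)$ has no $p$-torsion.
\end{prop}

\begin{proof}
The faces of $P$ are contractible, so induction over the skeleta yields a map $f\colon Q\to P$ taking each face into the corresponding face. Let $\hat f$ be induced by $f\x\mathrm{id}_{T^m}$. The first claim follows from Lemma \ref{L:split}. In particular, $\hat f$ is a rational homology isomorphism.

All faces are orientable. If $F'$ is a facet of a face $F$, then the boundary map and excision take the fundamental class of $(F,\partial F)$ to that of $(F',\partial F')$, compatibly with $f$. Ascending from a vertex, one finds that $f\colon(Q,\partial Q)\to(P,\partial P)$ has degree $\pm1$. Hence so does $\hat f$, which is therefore surjective in $\F_p$-homology. It is bijective if and only if the total mod $p$ Betti number of $Z_Q$ equals that of $Z_P$. The latter is the total rational Betti number of $Z_Q$, and the second claim follows.
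\end{proof}

The cobordism is constructed by splitting off one factor of $P$ at a time. For the rest of this section, $R$ is a subring of $\Q$.

\begin{lem}\label{L:cut}
Let $Q$ be of type $\Delta\x P'$, where $\Delta=\Delta(l,e)$, with $R$-acyclic faces, and let $K\subseteq T^m$ act freely on $Z_Q$. Let $B$ be the face of $Q$ corresponding to $\{b\}\x P'$, for a vertex $b$ of $\Delta$ with $x=0$. Then there is a $T^m$-equivariant cobordism $W$ from $Z_Q$ to $Z_{\Delta\x B}$ such that $K$ acts freely on $W$, $H_*(W,Z_{\Delta\x B};R)=0$, and $\pi_1(Z_Q)\to\pi_1(W)$ is surjective.
\end{lem}

\begin{proof}
Number the facets $F_0,\dots,F_{m-1}$ so that $F_1,\dots,F_l$ correspond to the facets $x_i=0$ of $\Delta$, and $F_0$ to its remaining facet. Choose a collar neighbourhood $B\x[0,\infty)^l\x[0,\infty)^e$ of $B$, with coordinates $(x,y)$ on the last two factors, in which $F_i=\{x_i=0\}$ for $1\leq i\leq l$. If $e=1$, then $F_0$ is given there by $y=0$. If $e=0$, then $F_0$ misses the neighbourhood, and $y$ is to be omitted below. Set
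\[
Q'=B\x\{x_1+\dots+x_l+(y-2)^2\leq1\}\cong\Delta\x B .
\]
Let $\rho_0'\colon Q\to\R$ be a smooth function which equals $1-\sum x_i-(y-2)^2$ near $Q'$ and is negative outside $Q'$. Since $Q'\cap F_0=\emptyset$, the function $\rho_0$ can be rescaled so that $\rho_0'<\rho_0$ on all of $Q$. The restrictions of $\rho_0',\rho_1,\dots,\rho_{m-1}$ are defining functions for the facets of $Q'$. Put
\[
E=\{(q,z)\in Q\x\C^m : |z_0|^2\leq\rho_0(q),\ |z_i|^2=\rho_i(q)\text{ for }i\neq0\},
\]
and define $E'$ in the same way, using $\rho_0'$ in place of $\rho_0$. By the regularity noted in Section \ref{SS:faces}, these are compact $T^m$-manifolds with boundaries $Z_Q$ and $Z_{Q'}$, and $E'$ lies in the interior of $E$. Let $W=E\smallsetminus\operatorname{int}(E')$.

\emph{Freeness.} The isotropy group of $(q,z)\in W$ is $T^\sigma$, where $\sigma=\{i:z_i=0\}$, so it suffices to check that $F_\sigma\neq\emptyset$. Clearly $q\in F_{\sigma\smallsetminus\{0\}}$. Given the face poset of $Q$, the set $F_\sigma$ can thus be empty only if $e=0$ and $\sigma\supseteq\{0,\dots,l\}$. In that case $q\in B$, and so $\rho_0'(q)=1>|z_0|^2$. This is impossible in $W$.

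\emph{Homology.} Shrinking $z_0$ deforms $E$ onto $Z(Q;F_1,\dots,F_{m-1})$ and $E'$ onto the corresponding space for $Q'$. Suppose that $0\notin\sigma$. The indices in $\sigma\cap\{1,\dots,l\}$ cut out a connected face of $\Delta$ containing $b$. Hence the components of $F_\sigma$, and also those of $Q'\cap F_\sigma$, correspond bijectively to the components of $B\cap F_\sigma$. All of them are $R$-acyclic, so $Q'\cap F_\sigma\to F_\sigma$ is an $R$-homology isomorphism. Lemma \ref{L:split} and excision give $H_*(W,Z_{Q'};R)=H_*(E,E';R)=0$.

\emph{Fundamental group.} The open set $W\cap\{z_0\neq0\}$ has a complement of codimension two, so it carries all of $\pi_1(W)$. Increasing $|z_0|^2$ radially to $\rho_0(q)$ deforms this set into $Z_Q$.
\end{proof}

\begin{prop}\label{P:cob}
Let $Q$ be simply connected and of type $P$, with $R$-acyclic faces, and let $K\subseteq T^m$ act freely on $Z_Q$. Then there is a simply connected $T^m$-equivariant cobordism $W$ from $Z_Q$ to $Z_P$, on which $K$ acts freely, with $H_*(W,Z_Q;R)=H_*(W,Z_P;R)=0$.
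\end{prop}

\begin{proof}
Write $P=\Delta_1\x\dots\x\Delta_r$ and apply Lemma \ref{L:cut} to each factor in turn. This produces manifolds with faces
\[
Q_0=Q,\qquad Q_j=\Delta_1\x\dots\x\Delta_j\x B_j,\qquad Q_r=P,
\]
where $B_j$ is a face of $Q$ of type $\Delta_{j+1}\x\dots\x\Delta_r$, together with cobordisms $W_j$ from $Z_{Q_{j-1}}$ to $Z_{Q_j}$. Let $W$ be their union. Then $H_*(W,Z_P;R)=0$. The manifold $Z_Q$ is simply connected and each map $\pi_1(Z_{Q_{j-1}})\to\pi_1(W_j)$ is onto. By van Kampen's theorem and induction, $W_1\cup\dots\cup W_j$ is simply connected for all $j$. In particular $W$ is orientable, and Lefschetz duality gives $H_*(W,Z_Q;R)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
(1) By Propositions \ref{P:standard} and \ref{P:type}, $M=Z_Q/K$ with $Q$ of type $P$. Freeness of $K$ depends only on the face poset, so $L=Z_P/K$ is a linear quotient. Conversely, given $(Q,K)$, the manifolds $Z_Q$ and $Z_Q/K$ are simply connected, and they are rationally elliptic by Proposition \ref{P:map}. The isotropy group over a vertex has dimension $\dim Q$, so the action is slice maximal. The last assertion follows from Theorem \ref{T:Wi}(a).

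(2) Since $Z_Q$ is simply connected and $H^2(Z_Q)=H^2(Z_P)=0$, one has $H^2(Z_Q;\Z)=0$. The Euler classes of $Z_Q\to M$ therefore form a basis of $H^2(M;\Z)$, that is, $Z=Z_Q$. By Proposition \ref{P:map}, the faces of $Q$ are $\Z[1/\nu]$-acyclic. Now divide the map of Proposition \ref{P:map} and the cobordism of Proposition \ref{P:cob} by $K$. The homological properties pass to the quotients by the Serre spectral sequence over $BK$, and the quotient cobordism is simply connected because $K$ is connected.

(3) If $\nu=1$, then the cobordism in (2) is a simply connected $h$-cobordism, so $M$ is diffeomorphic to $L$ when $n\geq5$. If $n\leq4$, then $\dim Q\leq n/2\leq2$, all faces are discs, and Theorem \ref{T:Wi}(b) applies. Finally, the homotopy type of $Z$ depends only on that of $M$. If $M\simeq\Pi'/K'$ for some linear quotient, then $Z\simeq\Pi'$, and so $\nu=1$.
\end{proof}

\section{Maximal effective actions}\label{S:eff}

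Theorem \ref{T:A} reflects a trichotomy in the cohomogeneity $d=\dim Q$, which holds for all slice-maximal actions.

\begin{prop}\label{P:low}
Let $M$ and $L$ be as in Theorem \ref{T:B}. If $d\leq3$, then $M$ is equivariantly diffeomorphic to $L$. If $d=4$, then $M$ is diffeomorphic to $L$.
\end{prop}

\begin{proof}
Faces of dimension at most two are orientable and rationally acyclic, hence discs. A compact $3$-manifold with non-empty boundary has torsion-free second homology. Thus, if $d=3$, the simply connected, rationally acyclic manifold $Q$ is contractible. For $d\leq3$ the claim now follows from Theorem \ref{T:Wi}(b).

Let $d=4$, and use integer coefficients. The group $H_3(Q)\cong H^1(Q,\partial Q)$ is torsion free. So is $H_2(Q)\cong H^2(Q,\partial Q)$, because $H_1(Q,\partial Q)$ embeds in $\widetilde H_0(\partial Q)$. Hence $Q$ is acyclic, and $H_1(\partial Q)=0$ by duality. A facet $F$ is an orientable, rationally acyclic $3$-manifold, so $\partial F$ is a $2$-sphere. The Mayer--Vietoris sequence for the splitting of $\partial Q$ along $\partial F$ shows that $H_1(F)$ embeds in $H_1(\partial Q)=0$. As $H_2(F)$ is torsion free, $F$ is acyclic. All faces are therefore acyclic over $\Z$. By Proposition \ref{P:map}, $\nu=1$, and Theorem \ref{T:B}(3) applies.
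\end{proof}

\begin{prop}\label{P:high}
Let $L=Z_P/K$ be a linear quotient, $T=T^m/K$ and $d=\dim P$.
\begin{enumerate}
\item If $d\geq4$, then $L$ carries infinitely many effective $T$ actions which are not equivariantly homotopy equivalent to one another, or to any linear action, even up to automorphisms of $T$.
\item If $d\geq5$, then, for each $q\geq2$, there is a closed, rationally elliptic manifold $M$ with an effective $T$ action such that $\dim M=\dim L$ and $\pi_2(M)$ has an element of order $q$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) There is a compact, contractible $d$-manifold $C$ with $\pi=\pi_1(\partial C)\neq1$. For $d=4$ this is due to Mazur \cite{Ma}. For $d\geq5$, let $\Sigma_0$ be the Poincar\'e homology sphere with an open ball removed. Then $\partial(\Sigma_0\x D^{d-3})$ is a homology sphere with the same fundamental group. After connected sum with a homotopy sphere, it bounds a contractible manifold \cite[Thm.\ 3]{Ke}.

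For $j\geq1$, let $Q_j$ be the boundary connected sum of $P$ with $j$ copies of $C$, taken at interior points of one facet. Then $Q_j$ is contractible and of type $P$, and its faces are acyclic over $\Z$. One facet has as fundamental group the free product of $j$ copies of $\pi$, and all other faces are contractible. By Proposition \ref{P:map} and Theorem \ref{T:B}(3), $M_j=Z_{Q_j}/K$ is diffeomorphic to $L$.

The faces of $Q_j$ are the components of the spaces $M_j^H/T$, for subtori $H\subseteq T$. Their fundamental groups are therefore invariants of equivariant homotopy type, even up to automorphisms of $T$. By Grushko's theorem, they distinguish the $M_j$. For a linear action, a component $N$ of the fixed-point set of a subtorus is the quotient of a product of spheres by a torus. Hence $\pi_1(N)$ and its quotient $\pi_1(N/T)$ are abelian. As $\pi$ is perfect and non-trivial, no $M_j$ is equivariantly homotopy equivalent to a linear action.

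(2) There is a simply connected rational homology $d$-sphere $\Sigma$ with $H_2(\Sigma;\Z)=\Z/q\oplus\Z/q$. For $d=5$, see \cite{Sm}. For $d>5$, take $\partial(\Sigma_0\x D^{d-4})$, where $\Sigma_0$ is now the five-dimensional example with an open ball removed. Let $Q$ be the interior connected sum $P\#\Sigma$. By Theorem \ref{T:B}(1), $M=Z_Q/K$ is rationally elliptic. Since the orbit map has a section, $H_2(Q;\Z)=H_2(\Sigma;\Z)$ is a direct summand of $H_2(M;\Z)=\pi_2(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Consider a linear quotient $(\prod\sph^{n_a})/K$ of dimension $n$, and let $k'$ be the rank of $T^m/K$. As $m=\sum\lfloor(n_a+1)/2\rfloor$, one has
\[
2n-3k'=\dim K+\sum_a\delta(n_a),\qquad
\delta(i)=\begin{cases}(i-3)/2,& i\text{ odd},\\ i/2,& i\text{ even}.\end{cases}
\]
Thus $k'=\lfloor2n/3\rfloor$ if and only if this number is at most two, which happens exactly for the manifolds in \eqref{E:list}. Such manifolds exist in every dimension $n\geq3$.

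An effective action of rank $k=\lfloor2n/3\rfloor$ is slice maximal \cite[Lemma 5.1]{GKR}, so its linear quotient $L$ belongs to \eqref{E:list}. Its cohomogeneity is $d=\lceil n/3\rceil$. Hence $d\leq3$ for $n\leq9$, $d=4$ for $10\leq n\leq12$, and $d\geq5$ for $n\geq13$. Parts (1) and (2) now follow from Proposition \ref{P:low}, and part (3) from Proposition \ref{P:high}(1). Part (4) follows from Proposition \ref{P:high}(2), because the second homotopy group of a linear quotient is torsion free.
\end{proof}

\section{Maximal almost-free actions}\label{S:af}

The realisation statement in Theorem \ref{T:C} requires a supply of orbifolds with prescribed intersection forms. Fix $j\geq2$. A \emph{marked orbifold} will mean a closed, oriented, possibly disconnected $4j$-orbifold $X$ whose singular points are isolated and modelled on cones over lens spaces, together with a complex orbifold line bundle on whose fibres the local groups act faithfully. Let $t\in H^2(X)$ be the first Chern class of this bundle.

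Let $w(X)\in\Witt(\Q)$ be the Witt class of the intersection form on $H^{2j}(X)$. Let $v(X)$ be the vector of characteristic numbers $\langle t^{2j-2|\omega|}p_\omega,[X]\rangle$, where $\omega$ runs over the partitions with $0\leq|\omega|\leq j$ all of whose parts are smaller than $j$. It lies in a finite-dimensional rational vector space $V$, with integer lattice $V_\Z$. Both invariants are additive under disjoint union and change sign with the orientation.

\begin{lem}\label{L:Witt}
Every element of $\Witt(\Q)$ equals $w(X)$ for some marked orbifold $X$ with $v(X)=0$.
\end{lem}

\begin{proof}
The first step is to show that the group $V_0$ of all vectors $v(X)$ is the whole of $V$. Let $X(a)$ be the weighted projective space with pairwise coprime weights $a=(a_0,\dots,a_{2j})$, marked by $\mathcal O(1)$. Its total Pontryagin class is $\prod(1+a_i^2t^2)$, and $\langle t^{2j},[X(a)]\rangle=1/\prod a_i$. Therefore
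\[
v(X(a))=\frac{\beta(a)}{a_0\cdots a_{2j}},\qquad \beta(a)_\omega=\prod_{i\in\omega}e_i(a_0^2,\dots,a_{2j}^2),
\]
where the $e_i$ are the elementary symmetric polynomials. The polynomials $\beta_\omega$ are linearly independent, and they remain so after setting $a_0=0$. Tuples of distinct primes are Zariski dense, even when one prime is excluded. It follows that $V_0$ spans $V$, so $V_0\supseteq DV_\Z$ for some integer $D>0$.

Fix a prime $q$, and let $a'=(a_1,\dots,a_{2j})$ consist of distinct primes different from $q$. For every $s\geq0$,
\[
Da_1\cdots a_{2j}\,v(X(q^s,a'))\equiv Dq^{-s}\beta(0,a')\mod DV_\Z .
\]
The vectors $\beta(0,a')$ span $V$. Hence $V_0$ contains the $\Z[1/q]$-span of a basis of $V$, and $V/V_0$ is a torsion group without $q$-torsion. Since $q$ was arbitrary, $V_0=V$.

The classes $w(X(a_0,1,\dots,1))=\langle a_0\rangle$ generate $\Witt(\Q)$, so a given class $w$ equals $w(X_1)$ for some $X_1$. By \cite{MK}, there is a closed, almost parallelisable $4j$-manifold $X_2$ of signature $s>0$. Marked by the trivial bundle, it satisfies $v(X_2)=0$ and $w(X_2)=s\langle1\rangle$. By the first step, there is an $X_3$ with $4s\,v(X_3)=-v(X_1)$. The kernel of the signature on $\Witt(\Q)$ has exponent four \cite[Chap.\ IV, \S2]{MH}, so $4s\,w(X_3)=4s\sign(X_3)\langle1\rangle$. Therefore $X=X_1+4sX_3-4\sign(X_3)X_2$ has the required properties.
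\end{proof}

The next proof follows the pattern of Sullivan's realisation theorem \cite[Thm.\ 13.2]{Su}, with Lemma \ref{L:Witt} used to cancel the surgery obstruction.

\begin{prop}\label{P:real}
Let $Y$ be a simply connected rational space whose cohomology is a Poincar\'e duality algebra of even formal dimension $N\geq6$, and let $U_0\subseteq H^2(Y)$ have dimension $k\geq1$. Then there are a closed, simply connected $(N+k)$-manifold $M$ with an effective, almost-free action of $T=T^k$, and a rational homotopy equivalence $M_T\to Y$ which identifies $U_0$ with the image of $H^2(BT)$.
\end{prop}

\begin{proof}
If $N\equiv2\bmod4$, then Sullivan's theorem provides a closed, simply connected manifold $X\simeq_\Q Y$. Let $M\to X$ be the principal $T$-bundle whose Euler classes form a basis of the direct summand $U_0\cap H^2(X;\Z)$. This has the required properties.

Suppose then that $N=4j$, and choose a basis $t_1,\dots,t_k$ of $U_0$. Set
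\[
\cB_0=B\SO\x BT,\qquad \cE=K(\Q,2)^k\x\prod_{1\leq i<j}K(\Q,4i).
\]
Map $\cB_0$ to $\cE$ by the standard generators of $H^2(BT)$ and the classes $p_1,\dots,p_{j-1}$. Map $Y$ to $\cE$ by $t_1,\dots,t_k$ and the zero classes. Let $\cB$ be the homotopy pullback of these two maps. Let $\cB_*$ be the homotopy fibre of $\cB_0\to\cE$, which is also that of $\cB\to Y$. Bordism over these spaces refers to the stable normal bundle.

One has $H^*(\cB_*)=\Q[p_j,p_{j+1},\dots]$. Hence $H_i(\cB)\to H_i(Y)$ is bijective for $i<4j$ and surjective for $i=4j$. The homotopy fibre of $\cB\to\cB_0$ is that of $Y\to\cE$, and it is simply connected because the $t_i$ are independent. Thus $\cB$ is simply connected and $\pi_2(\cB)\to\pi_2(BT)$ is onto.

\emph{Step 1: lifting marked orbifolds to $\cB_*$.}
Let $X$ be a marked orbifold with $v(X)=0$, and let $X^\circ$ be the manifold obtained by removing open cones around its singular points. The normal bundle, the marking and $k-1$ trivial line bundles define a map $X^\circ\to\cB_0$. Its restriction to $\partial X^\circ$ lifts to $\cB_*$, since lens spaces are rational homology spheres. This gives an element of the relative bordism group $\Omega_{4j}(\cB_0,\cB_*)$.

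The fibre of $\cB_*\to\cB_0$ is a product of rational Eilenberg--MacLane spaces, so it is $\F_p$-acyclic for every $p$. The cofibre of the induced map of Thom spectra is therefore rational, and $\Omega_{4j}(\cB_0,\cB_*)\cong H_{4j}(\cB_0,\cB_*)$. The dual of this vector space has as a basis the monomials of degree $4j$ in $p_1,\dots,p_{j-1}$ and the generators of $H^2(BT)$. Their values on $[X^\circ,\partial X^\circ]$ are the corresponding characteristic numbers of $X$, which vanish because $v(X)=0$.

Consequently $X^\circ$ is bordant over $\cB_0$, relative to its boundary, to a manifold over $\cB_*$. Coning off the boundary again gives an orbifold with the same Witt class, since the Witt class is a bordism invariant of oriented rational homology manifolds. By Lemma \ref{L:Witt}, every Witt class arises from such an orbifold.

\emph{Step 2: a map of non-zero degree.}
Since $\Omega_{4j}(\cB)\otimes\Q=H_{4j}(\cB)$, there is a closed manifold $X_0$ over $\cB$ whose fundamental class has non-zero image $\mu\in H_{4j}(Y)$. Let $w(Y)$ be the Witt class of the form on $H^{2j}(Y)$ defined by $\mu$. Let $X$ be the disjoint union of $X_0$ and an orbifold from Step 1 with Witt class $w(Y)-w(X_0)$. Then $X^\circ$ is a manifold over $\cB$, and its map to $Y$ is constant near the boundary. That map extends to $\varphi\colon X\to Y$, with $\varphi_*[X]=\mu$ and $w(X)=w(Y)$.

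\emph{Step 3: surgery.}
All surgeries are performed in the interior of $X^\circ$, as in \cite[Chaps.\ 1 and 5]{Wa}. They preserve the last two identities. Finitely many surgeries on $0$- and $1$-spheres make $X^\circ$ connected and simply connected, with $\pi_2(X^\circ)\to\pi_2(BT)$ onto. The later surgeries preserve these properties.

As $\mu\neq0$, the map $\varphi_*$ is surjective on rational homology, and its kernel $\cK_*$ satisfies Poincar\'e duality. Suppose that $\cK_i=0$ for $i<l$, where $2\leq l\leq2j$. The rational Hurewicz theorem gives
\[
\pi_{l+1}(\cB,X^\circ)\otimes\Q\cong H_{l+1}(\cB,X^\circ)\cong\cK_l .
\]
Thus a non-zero multiple of each element of $\cK_l$ is represented by a sphere in $X^\circ$ which is null-homotopic in $\cB$. For $l<2j$, surgery on finitely many such spheres kills $\cK_l$.

For $l=2j$, the intersection form on $\cK_{2j}$ has Witt class $w(X)-w(Y)=0$, so it has a Lagrangian. Represent multiples of a basis of this Lagrangian by spheres which are null-homotopic in $\cB$. Their intersection numbers vanish and $X^\circ$ is simply connected of dimension at least eight, so they may be taken to be disjointly embedded. Their normal bundles are stably trivial with zero Euler number, hence trivial. Surgery on them kills $\cK_{2j}$ without changing the lower rational homology, and the map to $\cB$ extends over the trace. By duality, $\varphi$ is now a rational homology isomorphism.

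\emph{Step 4: the action.}
Let $M'\to X^\circ$ be the principal $T$-bundle classified by the map to $BT$. It is simply connected, because $\pi_2(X^\circ)\to\pi_1(T)$ is onto. Over a boundary component $\sph^{4j-1}/\Gamma$, it has the form $\sph^{4j-1}\x_\Gamma T$ for a homomorphism $\Gamma\to T$. This homomorphism is injective, since the marking is faithful. Gluing in $D^{4j}\x_\Gamma T$ along each boundary component produces a closed, simply connected manifold $M$ with an effective, almost-free action and $M/T=X$. The composite $M_T\to X\to Y$ is a rational homotopy equivalence, and it pulls the $t_i$ back to the generators of $H^2(BT)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
By \cite[Thm.\ B(1)]{GKR}, $M$ is rationally homotopy equivalent to $(\sph^3)^k$, $\sph^5\x(\sph^3)^{k-1}$ or $\sph^2\x(\sph^3)^k$. In each case the even rational homotopy of $M_T$ lies in degree two and has the same rank as its odd homotopy. The minimal model of $M_T$ is therefore of the form \eqref{E:pure}, where the $u_i$ are a basis of $U$ and the degrees of the $g_i$ are as in (i), (ii) or (iii), respectively.

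Since $U_0$ is the kernel of $H_T^2(M)\to H^2(M)$, the triple $(U,U_0,I)$ is an invariant. Conversely, an isomorphism of triples extends to an isomorphism of the models \eqref{E:pure}. This descends to their quotients by the ideals generated by $U_0$. The quotient maps are models for the fibre inclusions $M\to M_T$, so the two actions are equivariantly rationally homotopy equivalent.

Now let a triple be given, and let $Y$ be the rational space with the corresponding model \eqref{E:pure}. It is rationally elliptic and satisfies Poincar\'e duality in the even formal dimension $n-k$. If $n\geq8$, then $n-k\geq6$, and Proposition \ref{P:real} realises the triple. The resulting manifold $M$ is rationally elliptic because $M_T$ is.

For $n\leq6$, every triple is realised by a linear action, as follows. If $\dim U=1$, take the Hopf action on $\sph^3$ or $\sph^5$. Otherwise $\dim U=2$ and $I$ is generated by two quadrics. Diagonalising the Poincar\'e pairing gives a basis $u_1,u_2$ of $U$ and a non-zero $\alpha\in\Q$ such that
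\[
I=(u_1u_2,\ u_1^2+\alpha u_2^2)=\big(u_1u_2,\ (u_1+u_2)(u_1+\alpha u_2)\big).
\]
Thus $I=(\ell_1\ell_2,\ell_3\ell_4)$, where each of the linear forms $\ell_1,\ell_2$ is independent of each of $\ell_3,\ell_4$. The torus $T^2$ whose character lattice is generated by the $\ell_i$ acts effectively and almost freely on $\sph^3\x\sph^3$ with weights $(\ell_1,\ell_2;\ell_3,\ell_4)$. This settles $n=6$. For $n=5$, first rescale the $\ell_i$ so that each takes the value $0$ or $1$ on a fixed generator of the annihilator of $U_0$. The circle $K\subset T^2$ in this direction then has weights $0$ and $1$ and acts almost freely, hence freely. The action of $T^2/K$ on $(\sph^3\x\sph^3)/K$ realises the triple.

It remains to find a non-linear type for each $n\geq8$ with $n\not\equiv1\bmod3$. If a linear action on $\Pi/K$ has type (i) or (ii), then $K$ is trivial. The quadrics in $I$ are then spanned by the equivariant Euler classes of the factors $\sph^3$, which are products of two linear forms. Consider the ideals
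\begin{align*}
&(u_1^2+u_2^2,\ u_3^2,\dots,u_k^2,\ u_1^3), && n=3k+2,\ k\geq2,\\
&(u_1^2+u_3^2,\ u_1u_2,\ u_1^2-u_2^2,\ u_4^2,\dots,u_k^2), && n=3k,\ k\geq3 .
\end{align*}
Each is generated by a regular sequence. Take a linear combination of the quadratic generators in which the first has coefficient $1$. In the first case, it is positive definite on the $(u_1,u_2)$-plane. In the second, it restricts on the $(u_1,u_2,u_3)$-space to $u_3^2+\psi(u_1,u_2)$, where $\psi$ has trace $1$, so it is again positive definite on some real plane. In neither case is it a product of two linear forms. Hence such products do not span the quadrics in $I$, and these triples do not come from linear actions.
\end{proof}

\end{document}
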